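\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\low}{\underline{p}}
\newcommand{\high}{\bar{p}}
\DeclareMathOperator{\med}{med}

\title{A Short Proof that No-regret Pricing Stabilizes Markets\\
with Consumer Reference Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Golrezaei, Jaillet, and Liang that two competing
firms, facing linear demand with a memory-based reference price, reach a
stable Nash equilibrium (SNE) by running online mirror descent with
decreasing step sizes. We derive it from two elementary facts. First, a firm's
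price is asymptotically confined between the lower and upper limits of its
best responses. Second, inflating the rival's price and the reference price by
a common factor inflates the best response by a smaller factor. The proof uses
no Bregman divergences and no matrices. It also gives more: the firms may use
unrelated step sizes, which need not be monotone or square summable, and
neither a sensitivity margin nor an interior equilibrium is required.
\end{abstract}

\section{Introduction}\label{sec:intro}

Shoppers judge today's price against a reference price built up from earlier
ones. A seller that changes its price therefore alters future demand, both its
own and its rival's, and it may have no model of how this happens.
\citet{GJL}, henceforth GJL, asked whether such a market settles down when two
sellers adjust their prices by online mirror descent (OMD). For linear demand,
their main theorem (Theorem~5.1 there) says that it does: under suitable
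decreasing step sizes, prices and reference prices converge to a stable Nash
equilibrium (SNE).

The obstacle is a mismatch of speeds. The firms slow down over time, while
consumers keep revising their expectations at a fixed rate. GJL handle this by
following a sum of Bregman divergences and treating the lag of the reference
price as an error term. In this note, \emph{we prove their theorem by looking
only at the upper and lower limits of each price.} These limits carry no record
of speed, so the mismatch never has to be estimated. The note makes three
contributions.

\begin{itemize}
\item We show that a single firm running OMD ends up between the lower and
upper limits of its best responses, whatever the rest of the market does; see
Lemma~\ref{lem:track}.

\item We combine this with a scaling property of best responses
(Lemma~\ref{lem:scale}) to obtain the full theorem of GJL; see
Theorem~\ref{thm:main}. Bounding a learning process through best responses is
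an idea of \citet{MR90}, and the scaling argument follows \citet{Yates}. We
prove both lemmas from the definitions.

\item We obtain a stronger statement from the same argument. The SNE is unique
for all positive demand coefficients, even if it lies on the boundary, and the
firms reach it without coordinating their step sizes. Small constant step sizes
are included; see Corollary~\ref{cor:const}.
\end{itemize}

Appendix~\ref{app:lit} discusses earlier work in more detail.
Appendices~\ref{app:BR}--\ref{app:conv} contain the complete proof.

\section{Preliminaries}\label{sec:model}

\paragraph{Demand and Reference Prices.}
The model is that of GJL. Let $\cP=[\low,\high]$ with $0<\low<\high<\infty$.
In period $t=1,2,\dots$, firm $i\in\{1,2\}$ charges $p_{i,t}\in\cP$. We write
$\bm p_t=(p_{1,t},p_{2,t})$ and use $-i$ for the rival of firm $i$. At prices
$\bm p$ and reference price $r$, firm $i$ earns
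\[
\pi_i(\bm p,r)=p_i\,(\alpha_i-\beta_ip_i+\delta_ip_{-i}+\gamma_ir),
\qquad \alpha_i,\beta_i,\delta_i,\gamma_i>0 .
\]
The reference price starts at some $r_1\in\cP$ and obeys
\begin{equation}\label{eq:ref}
r_{t+1}=a\,r_t+(1-a)\,\bm\theta\cdot\bm p_t ,
\end{equation}
where $a,\theta_1,\theta_2\in(0,1)$ and $\theta_1+\theta_2=1$. Hence
$r_t\in\cP$ for all $t$.

GJL also assume that demand is nonnegative on $\cP^3$ and that
$\beta_i\ge m(\delta_1+\delta_2+\max\{\gamma_1,\gamma_2\})$ for a
\emph{sensitivity margin} $m$. We use neither assumption.

\paragraph{Market Stability.}
A point $(\bm p^*,r^*)\in\cP^3$ is an SNE if
\begin{enumerate}
\item each $p_i^*$ maximizes the revenue of firm $i$ over $\cP$, given
$p_{-i}^*$ and $r^*$; and
\item $r^*=\bm\theta\cdot\bm p^*$.
\end{enumerate}

\paragraph{Firms' Feedback.}
All that firm $i$ learns in period $t$ is the number
$g_{i,t}=-\partial\pi_i(\bm p_t,r_t)/\partial p_i$. Best responses appear in
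our analysis, but the firms never compute them.

\section{Structural Properties of Best Responses}\label{sec:BR}

Let $\Pi(z)=\med(\low,z,\high)$ be the projection of $z\in\R$ onto $\cP$, where
$\med$ is the median. The revenue of firm $i$ is a strictly concave quadratic
in its own price. Against a rival price $q$ and a reference price $r$, its
maximizers over $\R$ and over $\cP$ are, respectively,
\[
b_i(q,r)=\frac{\alpha_i+\delta_iq+\gamma_ir}{2\beta_i}
\qquad\text{and}\qquad
\psi_i(q,r)=\Pi\big(b_i(q,r)\big).
\]
We use these formulas for all $(q,r)\in\R^2$. The best response $\psi_i$ is
continuous, and it is nondecreasing in each argument. The SNEs are exactly the
solutions in $\cP^3$ of
\begin{equation}\label{eq:SNE}
p_1^*=\psi_1(p_2^*,r^*),\qquad p_2^*=\psi_2(p_1^*,r^*),\qquad
r^*=\bm\theta\cdot\bm p^* .
\end{equation}
A solution exists because every continuous map of the cube $\cP^3$ into itself
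has a fixed point (Brouwer's theorem).\footnote{The theorem of GJL has the
existence of an SNE among its hypotheses, so Brouwer's theorem is not needed to
recover it.}

We need one more property of $\psi_i$.

\begin{lemma}[Scaling of Best Responses]\label{lem:scale}
For all $q,r\in\R$, we have $\psi_i(\lambda q,\lambda r)<\lambda\psi_i(q,r)$ if
$\lambda>1$, and $\psi_i(\lambda q,\lambda r)>\lambda\psi_i(q,r)$ if
$0<\lambda<1$.
\end{lemma}

A firm thus passes on only part of a market-wide percentage change in prices.
The reason is that the demand intercept, the price floor, and the price cap are
positive and do not move with the market. See Appendix~\ref{app:BR} for the
proof.

\section{No-regret Pricing by a Single Firm}\label{sec:OMD}

We keep GJL's normalization of strong convexity.

\begin{definition}[Strong Convexity]
For $\sigma>0$, a continuously differentiable $R:\R\to\R$ is
\emph{$\sigma$-strongly convex} if
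$R(x)\ge R(y)+R'(y)(x-y)+\frac{\sigma^2}{2}(x-y)^2$ for all $x,y$.
\end{definition}

Adding this inequality to the one with $x$ and $y$ exchanged gives
\begin{equation}\label{eq:slope}
R'(x)-R'(y)\ \ge\ \sigma^2(x-y)\qquad\text{for } x\ge y .
\end{equation}
In particular, $R'$ is an increasing bijection of $\R$.

To run OMD, firm $i$ picks a $\sigma_i$-strongly convex regularizer $R_i$, step
sizes $\epsilon_{i,t}\ge0$, and any first price $p_{i,1}\in\cP$. After period
$t$ it solves $R_i'(y_{i,t+1})=R_i'(p_{i,t})-\epsilon_{i,t}g_{i,t}$ for
$y_{i,t+1}$ and projects the solution onto $\cP$. Put
$b_{i,t}=b_i(p_{-i,t},r_t)$. Then $g_{i,t}=2\beta_i(p_{i,t}-b_{i,t})$, so the
update reads
\begin{equation}\label{eq:OMD}
R_i'(y_{i,t+1})=R_i'(p_{i,t})+2\beta_i\epsilon_{i,t}\,(b_{i,t}-p_{i,t}),
\qquad p_{i,t+1}=\Pi(y_{i,t+1}).
\end{equation}

\begin{lemma}[OMD Tracks Best Responses]\label{lem:track}
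Suppose that the step sizes of firm $i$ satisfy
\begin{equation}\label{eq:steps}
\sum_{t=1}^\infty\epsilon_{i,t}=\infty
\qquad\text{and}\qquad
2\beta_i\epsilon_{i,t}\le\sigma_i^2\ \text{ for all large } t .
\end{equation}
Then, for any real sequence $\{b_{i,t}\}_t$, the prices generated by
Equation~\eqref{eq:OMD} satisfy
\[
\liminf_{t\to\infty}\Pi(b_{i,t})\ \le\ \liminf_{t\to\infty}p_{i,t}
\ \le\ \limsup_{t\to\infty}p_{i,t}\ \le\ \limsup_{t\to\infty}\Pi(b_{i,t}).
\]
\end{lemma}

To see why, take a level above the upper limit of the best responses. The first
condition in \eqref{eq:steps} forces the price down to that level. The second
prevents a step from overshooting its target $b_{i,t}$, so the price cannot
climb back over the level. Each claim takes one displayed inequality; see
Appendix~\ref{app:OMD}.

\section{Convergence Results}\label{sec:conv}

Section~\ref{sec:dec} states the main theorem, Section~\ref{sec:const} applies
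it to constant step sizes, and Section~\ref{sec:compare} compares its proof with
the original one.

\subsection{Decreasing Step Sizes}\label{sec:dec}

\begin{theorem}[Convergence to the SNE]\label{thm:main}
Let each firm $i=1,2$ run OMD with a continuously differentiable,
$\sigma_i$-strongly convex regularizer and step sizes $\epsilon_{i,t}\ge0$.
\begin{enumerate}
\item[(i)] If $\epsilon_{i,t}\to0$ for $i=1,2$, then
$\bm\theta\cdot\bm p_t-r_t\to0$.
\item[(ii)] The market has exactly one SNE $(\bm p^*,r^*)$. If both firms
satisfy \eqref{eq:steps}, then $(\bm p_t,r_t)\to(\bm p^*,r^*)$. In particular,
this holds if $\epsilon_{i,t}\to0$ and $\sum_t\epsilon_{i,t}=\infty$ for
$i=1,2$.
\end{enumerate}
\end{theorem}

Theorem~5.1 of GJL is a special case. It assumes an SNE in $(\low,\high)^3$, a
reciprocity condition on the regularizers, and a common nonincreasing sequence
$\epsilon_{1,t}=\epsilon_{2,t}=\epsilon_t\to0$, and it concludes (i). It then
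concludes convergence to the SNE under the further assumptions
$\sum_t\epsilon_t=\infty$, $\sum_t\epsilon_t^2<\infty$, and $m\ge1$.
Theorem~\ref{thm:main} also allows, for instance, one firm to use $1/\sqrt t$
while the other uses $1/t$.

The proof of (ii) considers the largest factor $\lambda$ by which a price
exceeds its equilibrium value in the long run. The reference price is an average
of prices, so it exceeds $r^*$ by no larger a factor. If $\lambda>1$, then
Lemma~\ref{lem:scale} gives a strictly smaller factor for the best responses,
and Lemma~\ref{lem:track} transfers that factor to the prices. This contradicts
the choice of $\lambda$. Lower limits are handled in the same way. The details
are in Appendix~\ref{app:conv}.

\subsection{Constant Step Sizes}\label{sec:const}

Condition~\eqref{eq:steps} does not ask the step sizes to vanish, so the
following is an instance of Theorem~\ref{thm:main}(ii).

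\begin{corollary}[Convergence with Small Constant Step Sizes]\label{cor:const}
If each firm $i$ uses a constant step size in $(0,\sigma_i^2/(2\beta_i)]$, then
$(\bm p_t,r_t)$ converges to the SNE.
\end{corollary}

This contains Theorem~5.3 of GJL, which they prove by a separate argument. That
theorem uses the step sizes $s\sigma_i(1-a)/\beta_i$, where $s>0$ satisfies,
among other conditions,
\[
\Big(4\sigma_i+\frac{2\sigma_{-i}}{m^2}\Big)s^2
-\Big(2\sigma_i-\frac{\sigma_1+\sigma_2}{2m}\Big)s+\frac34<0,\qquad i=1,2 .
\]
Dropping the positive terms that involve $m$ leaves
$\sigma_i\cdot2s(1-2s)>3/4$. Hence $s<1/2$, and $\sigma_i>3$ because
$2s(1-2s)\le1/4$. Their step sizes therefore lie below $\sigma_i^2/(2\beta_i)$.
GJL also give rates for quadratic regularizers with specially chosen step sizes.
Those are separate theorems, and we do not treat them.

\subsection{Comparison with the Bregman Divergence Approach}\label{sec:compare}

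GJL adapt a scheme of \citet{MZ}. They prove a one-step inequality for the
Bregman divergence of each firm, eliminate $r_t$ by means of part~(i), and add
the two inequalities. They then show that the resulting quadratic form is
positive definite, that the price pair returns infinitely often to every
neighborhood of $\bm p^*$, and, in two cases, that it eventually stays there.
The addition uses the common step size, positive definiteness uses the margin,
and the return argument uses square summability.

Lemma~\ref{lem:track} keeps the pattern of reaching a set and staying in it.
Here, however, the set is a half-line and the moving point is one number, so
the OMD update can be used directly and no error term arises. The firms are
coupled only after limits have been taken, when their step sizes and
regularizers have dropped out. Part~(ii) does not even rely on part~(i). The
approach does depend on each firm setting a single price and on best responses
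being nondecreasing, both of which are features of GJL's model.

\appendix

\section{Expanded Literature Review}\label{app:lit}

\textbf{Learning in Competitive Markets with Reference Effects.}
The model, the notion of SNE, and the theorem reproved here are due to GJL. Our
proof of Theorem~\ref{thm:main}(i) is a condensed form of theirs; the new
argument is the one for part~(ii). The closest later work is \citet{Guo23}, who
prove convergence of projected gradient ascent under logit demand. They already
do without square summability, and their proof, like that of GJL, starts from
repeated visits of the price pair to neighborhoods of the equilibrium.
\citet{Guo25} extend this to several firms and also consider firm-specific step
sizes. These papers concern a different demand model and a Euclidean update. We
know of no earlier alternative proof of GJL's theorem.

\medskip\noindent
\textbf{Order Methods for Learning in Games.}
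\citet{MR90} show that, in supermodular games, the lower and upper limits of
adaptive play lie between the extreme equilibria. GJL draw on that paper for the
existence of an SNE, though not for the analysis of OMD. Lemma~\ref{lem:track}
can be read as saying that OMD is adaptive in a similar sense. Related
convergence results cover a payoff-based rule in games with strategic
complements \citep{BBF} and mean-based algorithms in discrete Bertrand games
\citep{BDO}. \citet{BHH} use comparison arguments in place of variational
conditions for symmetric gradient play in Bayesian pricing games.

\medskip\noindent
\textbf{Monotone and Asynchronous Fixed Point Iterations.}
The first inequality in Lemma~\ref{lem:scale} is the \emph{scalability} property
that \citet{Yates} uses in power control. Comparing with a fixed point through
the largest coordinate ratio is standard there and in the older theory of
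concave operators \citep{Kras}. \citet{Tsi} bounds one coordinate at a time, each
with its own step sizes, for stochastic iterations of monotone maps and
maximum-norm contractions. What we add is the observation that these ideas apply
to GJL's market, with arbitrary strongly convex regularizers and with
projection. No result of these papers is invoked below.

\section{Appendix for Section~\ref{sec:BR}}\label{app:BR}

\subsection{Proof of Lemma~\ref{lem:scale}}

For $\lambda>0$,
\[
\lambda\psi_i(q,r)=\med\big(\lambda\low,\ \lambda b_i(q,r),\ \lambda\high\big),
\qquad
\psi_i(\lambda q,\lambda r)=\med\big(\low,\ b_i(\lambda q,\lambda r),\ \high\big).
\]
The first triple minus the second equals
$(\lambda-1)\big(\low,\ \alpha_i/(2\beta_i),\ \high\big)$, whose entries all have
the sign of $\lambda-1$. A median strictly increases when all three entries
strictly increase, so both claims follow. \qed

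\section{Appendix for Section~\ref{sec:OMD}}\label{app:OMD}

\subsection{Proof of Lemma~\ref{lem:track}}

Drop the index $i$, and put $\eta_t=2\beta\epsilon_t$ and
$u=\limsup_t\Pi(b_t)\in\cP$. We prove $\limsup_tp_t\le u$. This is clear if
$u=\high$. Otherwise, fix $\ell\in(u,\high)$, and choose $c>0$ and $T$ such that
$\Pi(b_t)\le\ell-c$ and $\eta_t\le\sigma^2$ for all $t\ge T$. For these $t$ we
have $\Pi(b_t)<\high$, and hence $b_t\le\Pi(b_t)\le\ell-c$.

\paragraph{Step 1: $p_t\le\ell$ for some $t\ge T$.}
Suppose that $p_t>\ell$ for all $t\ge T$. Then $p_{t+1}>\low$, so
$p_{t+1}\le y_{t+1}$, and Equation~\eqref{eq:OMD} gives
\[
R'(p_{t+1})\ \le\ R'(p_t)+\eta_t(b_t-p_t)\ \le\ R'(p_t)-c\,\eta_t,
\qquad t\ge T .
\]
Since $\sum_t\eta_t=\infty$, this forces $R'(p_t)\to-\infty$, contradicting
$R'(p_t)\ge R'(\low)$.

\paragraph{Step 2: if $t\ge T$ and $p_t\le\ell$, then $p_{t+1}\le\ell$.}
By Equations~\eqref{eq:OMD} and~\eqref{eq:slope},
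\[
R'(y_{t+1})\ \le\ R'(p_t)+\eta_t(\ell-p_t)\ \le\ R'(p_t)+\sigma^2(\ell-p_t)
\ \le\ R'(\ell).
\]
Thus $y_{t+1}\le\ell$, and $p_{t+1}\le\Pi(\ell)=\ell$.

\medskip
The two steps give $\limsup_tp_t\le\ell$, and we let $\ell\downarrow u$. Nothing
above used the sign of the prices. The bound on lower limits therefore follows by
applying the same argument to $-p_t,-y_t,-b_t$, which satisfy
Equation~\eqref{eq:OMD} for the interval $-\cP$ and the regularizer
$z\mapsto R(-z)$. \qed

\section{Appendix for Section~\ref{sec:conv}}\label{app:conv}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (i).}
Since $p_{i,t}\in\cP$ and $b_{i,t}-p_{i,t}$ is bounded,
Equations~\eqref{eq:slope} and~\eqref{eq:OMD} give
\[
|p_{i,t+1}-p_{i,t}|\ \le\ |y_{i,t+1}-p_{i,t}|
\ \le\ \frac{2\beta_i\epsilon_{i,t}}{\sigma_i^2}\,|b_{i,t}-p_{i,t}|\ \to\ 0 .
\]
By Equation~\eqref{eq:ref}, the bounded sequence $e_t=\bm\theta\cdot\bm p_t-r_t$
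satisfies $e_{t+1}=a\,e_t+\bm\theta\cdot(\bm p_{t+1}-\bm p_t)$. Hence
$\limsup_t|e_t|\le a\limsup_t|e_t|$, and $e_t\to0$ because $a<1$.

\paragraph{Part (ii).}
Let both firms satisfy \eqref{eq:steps}, and let $(\bm p^*,r^*)$ be any SNE.
Define the finite positive numbers
\[
\lambda=\max_{j=1,2}\ \limsup_{t\to\infty}\frac{p_{j,t}}{p_j^*},
\qquad
\mu=\min_{j=1,2}\ \liminf_{t\to\infty}\frac{p_{j,t}}{p_j^*}.
\]
Taking upper limits in Equation~\eqref{eq:ref} and using
$r^*=\bm\theta\cdot\bm p^*$, we get
$\limsup_tr_t\le a\limsup_tr_t+(1-a)\lambda r^*$. Lower limits give the reverse
inequality with $\mu$ in place of $\lambda$. Therefore
\begin{equation}\label{eq:rbounds}
\mu r^*\ \le\ \liminf_tr_t\ \le\ \limsup_tr_t\ \le\ \lambda r^* .
\end{equation}
Let firm $i$ attain $\lambda$ and let firm $k$ attain $\mu$. Apply
Lemma~\ref{lem:track}, and then the continuity and monotonicity of the best
responses, to obtain
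\begin{align*}
\lambda p_i^*&=\limsup_tp_{i,t}\ \le\ \limsup_t\psi_i(p_{-i,t},r_t)
\ \le\ \psi_i(\lambda p_{-i}^*,\lambda r^*),\\
\mu p_k^*&=\liminf_tp_{k,t}\ \ge\ \liminf_t\psi_k(p_{-k,t},r_t)
\ \ge\ \psi_k(\mu p_{-k}^*,\mu r^*).
\end{align*}
If $\lambda>1$, then by Lemma~\ref{lem:scale} and Equation~\eqref{eq:SNE} the
last term of the first line is less than
$\lambda\psi_i(p_{-i}^*,r^*)=\lambda p_i^*$, a contradiction. If $\mu<1$, the
last term of the second line is greater than
$\mu\psi_k(p_{-k}^*,r^*)=\mu p_k^*$, again a contradiction. So
$\lambda\le1\le\mu$. This means that $\bm p_t\to\bm p^*$, and
Equation~\eqref{eq:rbounds} gives $r_t\to r^*$.

Finally, trajectories satisfying \eqref{eq:steps} exist (take
$\epsilon_{i,t}=1/t$), and we have shown that such a trajectory converges to
every SNE. The SNE is therefore unique. \qed

\end{document}
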